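\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Pkn}{\mathfrak P_{kn}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\nn}{\langle n\rangle}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rdet}{rdet}

\begin{document}

\title[A short proof of the fermionic duality for Bethe algebras]
{A short proof of the duality for Bethe algebras acting on polynomials
in anticommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tarasov and Uvarov that the Bethe
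algebras of $\gl_n[t]$ and $\gl_k[t]$ have the same image in the endomorphisms
of the exterior algebra on $kn$ generators. We show that a normalized product
of the two row determinants defining these algebras commutes with
multiplication by each generator. The product is therefore determined by its
value on the polynomial $1$, and the two determinants turn out to be mutually
inverse up to explicit factors. The argument is valid for all values of the
parameters.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebras $\gl_n$ and $\gl_k$ act on the space $\Pkn$ of polynomials in
anticommuting variables $\xi_{ai}$, $a=1,\dots,k$, $i=1,\dots,n$. By the skew
$(\gl_k,\gl_n)$-duality, the two actions generate each other's commutants,
see \cite{H}. Sequences of complex numbers $\bar z=(z_1,\dots,z_k)$ and
$\bar\alpha=(\alpha_1,\dots,\alpha_n)$ determine extensions of these actions to
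the current algebras $\gl_n[t]$ and $\gl_k[t]$. They also determine the Bethe
algebras $\Bc^{\nn}_{\bar\alpha}\subset U(\gl_n[t])$ and
$\Bc^{\kk}_{\bar z}\subset U(\gl_k[t])$ of the two Gaudin models. Tarasov and
Uvarov \cite{TU} proved that these two algebras have the same image in
$\End(\Pkn)$. The purpose of this paper is to prove their result,
Theorem~\ref{main} below, by a short computation with anticommutators.

The proof in \cite{TU} compares spectra for generic $\bar\alpha,\bar z$. It
uses the completeness of the Bethe ansatz, the bispectral duality for spaces of
quasi-exponentials, and the duality between the Gaudin and Dynamical
Hamiltonians.

An algebraic proof, valid for the pair $(\gl_k,\gl_{m|n})$, is due to Huang and
Mukhin \cite{HM}. They expand both generating operators in normally ordered
form and compare the resulting Capelli type identities, as was done for
commuting variables in \cite{MTV}. For commuting variables one can instead
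evaluate the determinant of a block Manin matrix in two ways, see \cite{CF},
\cite{VY}. Cheong and Lam \cite{CL} extended the duality of \cite{VY}, which
allows irregular singularities, to superalgebras. Both \cite{HM} and \cite{CL}
are more general than Theorem~\ref{main}. Both rely on the theory of
Berezinians of Manin supermatrices from \cite{MR}, \cite{HM}, including their
factorization into quasideterminants and their invariance under permutations.

We deduce Theorem~\ref{main} from one identity, $DA^{-1}E=Z$, see
Theorem~\ref{identity}. Here $D$ is the row determinant for $\gl_n$, $E$ is the
Fourier transform of the row determinant for $\gl_k$, and $A$, $Z$ are explicit
scalar differential operators. The shape of this identity is known. It is the
operator form of the relation between eigenvalues found in \cite{TU}, it is a
counterpart of the identification of generators in \cite{HM}, and its classical
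limit is in \cite[Section 3.3]{VY}. Our contribution is the proof: the
cancellation in Lemma~\ref{cancel} shows that $DA^{-1}E$ commutes with every
$\xi_{ai}$, so the identity only has to be checked on the polynomial $1$, where
it is obvious. No Bethe ansatz, Capelli expansion, quasideterminant or
Berezinian is involved, and even the commutativity of the Bethe algebras is not
needed. The only outside input is the skew field of fractions of the Weyl
algebra.

Two devices in the proof are standard. One is to write a noncommutative
determinant as a product of odd elements, as in the proof of the Capelli
identities in \cite{U}. The other is that these elements anticommute. This is
the Manin property of the Gaudin matrix, observed by Chervov and Falqui
\cite{CF}; we verify it in Lemma~\ref{anti}.

Sections \ref{s2} and \ref{s3} contain the definitions and two lemmas of linear
algebra. In Section~\ref{s4}, we state Theorems \ref{main} and \ref{identity}
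and derive the former from the latter. Section~\ref{s5} contains the proof of
Theorem~\ref{identity}.

\section{The skew field of differential operators}
\label{s2}

All tensor products are over $\C$. Associative algebras are unital, and
subalgebras contain the unit.

Write $y=d/dx$, so that $[y,x]=1$. The Weyl algebra generated by $x$ and $y$ is
a Noetherian domain, and hence has a skew field of fractions $K$, see
\cite[Sections 1.3 and 2.1]{McR}. The skew field $K$ contains the algebra
$\C(x)[y]$ of differential operators with rational coefficients, and
automorphisms of the Weyl algebra extend to $K$. In particular, $K$ has the
automorphism
\[
\Fc:\quad x\mapsto -y,\qquad y\mapsto x,
\]
called the \textit{Fourier transform}.

Let $V$ be a finite-dimensional vector space. We regard $\End(V)$ and $K$ as
commuting subalgebras of $\End(V)\otimes K$, and we let $\Fc$ act on the second
tensor factor.

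\begin{lem}\label{inverse}
Let $\Ac\subset\End(V)$ be a subalgebra, and let $P,Q\in\End(V)\otimes K$
satisfy $PQ=1$. Then $P\in\Ac\otimes K$ if and only if $Q\in\Ac\otimes K$.
\end{lem}

\begin{proof}
Let $P\in\Ac\otimes K$. The map $S\mapsto SP$ is an endomorphism of the
finite-dimensional left $K$-vector space $\Ac\otimes K$. It is injective,
because $SPQ=S$. Hence $SP=1$ for some $S\in\Ac\otimes K$, and $Q=SPQ=S$. For
the converse, use the map $S\mapsto QS$ and the right vector space structure.
\end{proof}

\section{Bethe algebra}
\label{s3}

Let $e_{ij}$ be the matrix units of $\gl_n$, let
$\gl_n[t]=\gl_n\otimes\C[t]$, and set
$e_{ij}(x)=\sum_{s\geq0}(e_{ij}\otimes t^s)\,x^{-s-1}$. The row determinant of
an $n\times n$ matrix $M$ is
$\rdet M=\sum_{\sigma\in S_n}(-1)^\sigma M_{1\sigma(1)}\cdots M_{n\sigma(n)}$.
For $\bar\alpha\in\C^n$, the \textit{universal differential operator}, which
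goes back to Talalaev \cite{T}, is
\[
\Dc_{\bar\alpha}
=\rdet\bigl((y-\alpha_i)\delta_{ij}-e_{ji}(x)\bigr)_{i,j=1}^n
=y^n+\sum_{i=1}^n\sum_{j=0}^\infty B_{ij}\,x^{-j}\,y^{n-i}.
\]
Here $B_{ij}\in U(\gl_n[t])$, and the elements $B_{i0}$ are scalars.

\begin{defn}
The Bethe algebra $\Bc_{\bar\alpha}\subset U(\gl_n[t])$ is the subalgebra
generated by all the coefficients $B_{ij}$.
\end{defn}

Let $\pi:U(\gl_n[t])\to\End(V)$ be a finite-dimensional representation such
that every series $\pi(e_{ij}(x))$ is the expansion at infinity of a rational
function. Then $\pi(\Dc_{\bar\alpha})$ is a differential operator with rational
coefficients, and thus an element of $\End(V)\otimes K$.

\begin{lem}\label{image}
For a subalgebra $\Ac\subset\End(V)$, we have
$\pi(\Bc_{\bar\alpha})\subset\Ac$ if and only if
$\pi(\Dc_{\bar\alpha})\in\Ac\otimes K$.
\end{lem}

\begin{proof}
The second condition means that $(f\otimes1)(\pi(\Dc_{\bar\alpha}))=0$ for
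every linear functional $f$ on $\End(V)$ vanishing on $\Ac$. An element of
$\C(x)[y]$ is zero if and only if the expansions at infinity of its
coefficients are zero. So the condition says that $f(\pi(B_{ij}))=0$ for all
such $f$ and all $i,j$, that is, all $\pi(B_{ij})$ lie in $\Ac$.
\end{proof}

\section{The $(\gl_k,\gl_n)$-duality}
\label{s4}

\subsection{The duality for Bethe algebras}
From now on, the indices $i,j$ run over $1,\dots,n$, and the indices $a,b$ run
over $1,\dots,k$. The superscripts $\nn$ and $\kk$ mark objects attached to
$\gl_n$ and $\gl_k$.

We use the symbol $\xi_{ai}$ also for the operator of left multiplication by
$\xi_{ai}$ on $\Pkn$, and we denote by $\partial_{ai}$ the corresponding left
derivation. With the notation $\{P,Q\}=PQ+QP$,
\[
\{\xi_{ai},\xi_{bj}\}=\{\partial_{ai},\partial_{bj}\}=0,\qquad
\{\partial_{ai},\xi_{bj}\}=\delta_{ab}\delta_{ij}.
\]
The current algebras act on $\Pkn$ by
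\[
\pi^{\nn}_{\bar z}\bigl(e^{\nn}_{ij}\otimes t^s\bigr)
=\sum_a z_a^s\,\xi_{ai}\partial_{aj},\qquad
\pi^{\kk}_{-\bar\alpha}\bigl(e^{\kk}_{ab}\otimes t^s\bigr)
=\sum_i(-\alpha_i)^s\,\xi_{ai}\partial_{bi}.
\]

\begin{thm}[{\cite[Theorem 5.2]{TU}}]\label{main}
For any $\bar\alpha\in\C^n$ and $\bar z\in\C^k$,
\[
\pi^{\nn}_{\bar z}\bigl(\Bc^{\nn}_{\bar\alpha}\bigr)
=\pi^{\kk}_{-\bar\alpha}\bigl(\Bc^{\kk}_{\bar z}\bigr).
\]
\end{thm}

The proof is given in Section~\ref{s43}.

\subsection{The duality for universal differential operators}
Consider the following nonzero elements of $K$:
\[
X_a=x-z_a,\qquad Y_i=y-\alpha_i,\qquad
Z=X_1\cdots X_k,\qquad A=Y_1\cdots Y_n.
\]
Set $D=\pi^{\nn}_{\bar z}(\Dc^{\nn}_{\bar\alpha})$ and
$E=\Fc\bigl(\pi^{\kk}_{-\bar\alpha}(\Dc^{\kk}_{\bar z})\bigr)$. These are
elements of $\End(\Pkn)\otimes K$. Since $\Fc(y-z_a)=X_a$ and
$\Fc(x+\alpha_i)=-Y_i$, we have
\begin{align}
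D&=\rdet\Bigl(Y_i\,\delta_{ij}
-\sum_a X_a^{-1}\xi_{aj}\partial_{ai}\Bigr)_{i,j=1}^n,\label{D}\\
E&=\rdet\Bigl(X_a\,\delta_{ab}
+\sum_i Y_i^{-1}\xi_{bi}\partial_{ai}\Bigr)_{a,b=1}^k.\label{E}
\end{align}

\begin{thm}\label{identity}
For any $\bar\alpha\in\C^n$ and $\bar z\in\C^k$, we have $DA^{-1}E=Z$.
\end{thm}

We postpone the proof to Section~\ref{s5}.

\subsection{Proof of Theorem \ref{main}}
\label{s43}
Let $\Ac\subset\End(\Pkn)$ be a subalgebra. The algebra $\Ac\otimes K$ contains
$K$ and is mapped onto itself by $\Fc$. Hence Lemma~\ref{image} gives
\begin{align*}
\pi^{\nn}_{\bar z}\bigl(\Bc^{\nn}_{\bar\alpha}\bigr)\subset\Ac
&\quad\Longleftrightarrow\quad Z^{-1}DA^{-1}\in\Ac\otimes K,\\
\pi^{\kk}_{-\bar\alpha}\bigl(\Bc^{\kk}_{\bar z}\bigr)\subset\Ac
&\quad\Longleftrightarrow\quad E\in\Ac\otimes K.
\end{align*}
The conditions on the right are equivalent by Theorem~\ref{identity} and
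Lemma~\ref{inverse}. Taking for $\Ac$ each of the two images in turn, we see
that each contains the other. \qed

\section{Row determinants as products of odd elements}
\label{s5}

\subsection{Factorization of the row determinants}
Adjoin to $\End(\Pkn)\otimes K$ variables $\theta_1,\dots,\theta_n$,
$\varphi_1,\dots,\varphi_k$ that anticommute among themselves and with all
$\xi_{ai}$, $\partial_{ai}$, and commute with $K$. In other words, take the
$\mathbb Z/2$-graded tensor product with the exterior algebra on these
variables. Set $\Theta=\theta_1\cdots\theta_n\,\varphi_1\cdots\varphi_k$.
Multiplication by $\Theta$ is injective on $\End(\Pkn)\otimes K$.

Define even elements $u_a,w_i$ and odd elements $\eta_i,\chi_a$ by
\begin{alignat*}{2}
u_a&=X_a^{-1}\sum_j\theta_j\xi_{aj},\qquad\quad&
\eta_i&=Y_i\theta_i-\sum_a u_a\partial_{ai},\\
w_i&=Y_i^{-1}\sum_b\varphi_b\xi_{bi},\qquad\quad&
\chi_a&=X_a\varphi_a+\sum_i w_i\partial_{ai}.
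\end{alignat*}
If $M$ is the matrix in \eqref{D}, then $\eta_i=\sum_j\theta_jM_{ij}$, and the
entries of $M$ commute with the new variables. The elements $\chi_a$ are
related in the same way to the matrix in \eqref{E}. Therefore,
\begin{equation}\label{products}
\eta_1\cdots\eta_n=\theta_1\cdots\theta_n\,D,\qquad
\chi_1\cdots\chi_k=\varphi_1\cdots\varphi_k\,E.
\end{equation}
The following relations are immediate from the definitions:
\begin{alignat}{2}
[\partial_{bi},u_a]&=-\delta_{ab}\,X_a^{-1}\theta_i,\qquad\quad&
[\partial_{aj},w_i]&=-\delta_{ij}\,Y_i^{-1}\varphi_a,\label{rel1}\\
\{\eta_j,\xi_{ai}\}&=-\delta_{ij}\,u_a,&
\{\chi_b,\xi_{ai}\}&=\delta_{ab}\,w_i.\label{rel2}
\end{alignat}

\begin{lem}\label{anti}
We have $\{\eta_i,\eta_j\}=0$ and $\{\chi_a,\chi_b\}=0$ for all $i,j,a,b$.
In particular, $\eta_i^2=\chi_a^2=0$.
\end{lem}

\begin{proof}
The elements $u_a$ commute with each other, with $x$, and with all $\theta_i$.
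Since $[Y_i,u_a]=-X_a^{-1}u_a$, formula \eqref{rel1} gives
\[
[\eta_i,u_a]=-X_a^{-1}u_a\theta_i+u_aX_a^{-1}\theta_i=0.
\]
Hence
\begin{align*}
\eta_i\eta_j&=\eta_iY_j\theta_j-\sum_b u_b\,\eta_i\,\partial_{bj}\\
&=Y_iY_j\,\theta_i\theta_j
+\sum_a u_a\bigl(Y_j\theta_j\partial_{ai}-Y_i\theta_i\partial_{aj}\bigr)
+\sum_{a,b}u_au_b\,\partial_{ai}\partial_{bj}.
\end{align*}
Each of the three terms changes sign when $i$ and $j$ are interchanged. This
proves the first relation. The elements $\chi_a$ are the images under $\Fc$ of
the analogs of $\eta_i$ for the operator
$\pi^{\kk}_{-\bar\alpha}(\Dc^{\kk}_{\bar z})$, so the second relation follows
from the first.
\end{proof}

The next lemma links the two determinants.

\begin{lem}\label{cancel}
We have
$\ \displaystyle\sum_j\eta_jA^{-1}w_j+\sum_b u_bA^{-1}\chi_b=0$.
\end{lem}

\begin{proof}
The element $A$ commutes with all $w_j$, and $A^{-1}xA=x-\sum_jY_j^{-1}$.
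Together with \eqref{rel1}, this yields
\[
A^{-1}\chi_bA
=X_b\varphi_b+\sum_j\bigl(w_j\partial_{bj}-Y_j^{-1}\varphi_b\bigr)
=X_b\varphi_b+\sum_j\partial_{bj}w_j.
\]
Thus, after multiplication by $A$ on the right, the two sums in the lemma
become
\begin{align*}
\sum_j\eta_jw_j
&=\sum_{b,j}\bigl(\theta_j\varphi_b\xi_{bj}-u_b\partial_{bj}w_j\bigr),\\
\sum_b u_bA^{-1}\chi_bA
&=\sum_{b,j}\bigl(\theta_j\xi_{bj}\varphi_b+u_b\partial_{bj}w_j\bigr).
\end{align*}
They cancel, because $\varphi_b\xi_{bj}=-\xi_{bj}\varphi_b$.
\end{proof}

\subsection{Proof of Theorem \ref{identity}}
Set $T=DA^{-1}E$ and fix $a,i$. We first show that $T$ commutes with
$\xi_{ai}$. Let $\eta'$ be the product $\eta_1\cdots\eta_n$ with $\eta_i$
omitted, and let $\chi'$ be the product $\chi_1\cdots\chi_k$ with $\chi_a$
omitted. By \eqref{products} and Lemma~\ref{anti},
\[
\Theta\,T=\pm\,\eta'\,(\eta_iA^{-1}\chi_a)\,\chi'.
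\]
The operator $\xi_{ai}$ anticommutes with the $n+k$ factors of $\Theta$ and, by
\eqref{rel2}, with the $n+k-2$ factors of $\eta'$ and $\chi'$. Using
\eqref{rel2} once more, we get
\[
\Theta\,[T,\xi_{ai}]
=\pm\,\eta'\,[\eta_iA^{-1}\chi_a,\xi_{ai}]\,\chi'
=\pm\,\eta'\bigl(\eta_iA^{-1}w_i+u_aA^{-1}\chi_a\bigr)\chi'.
\]
By Lemma~\ref{anti}, we have $\eta'\eta_j=0$ for $j\neq i$, and
$\chi_b\chi'=0$ for $b\neq a$. So the two terms in parentheses can be replaced
by the full sums, and Lemma~\ref{cancel} gives
\[
\Theta\,[T,\xi_{ai}]
=\pm\,\eta'\Bigl(\sum_j\eta_jA^{-1}w_j+\sum_b u_bA^{-1}\chi_b\Bigr)\chi'=0.
\]
Hence $[T,\xi_{ai}]=0$.

Now let $\End(\Pkn)\otimes K$ act on $\Pkn\otimes K$, with $K$ acting on itself
by left multiplication. All $\partial_{ai}$ annihilate the polynomial $1$. So,
by \eqref{D} and \eqref{E}, the operators $D$ and $E$ act on $1\otimes K$ as
$A$ and $Z$, respectively, and $T(1\otimes1)=1\otimes Z$. Since $T$ commutes
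with all $\xi_{ai}$, it follows that $T(p\otimes1)=p\otimes Z$ for every
$p\in\Pkn$. This means that $T=Z$. \qed

\end{document}
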